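\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{A Bugeaud--Corvaja--Zannier theorem for singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a,b)$ be an algebraic point of $Y(1)^2$ that lies on no proper special subvariety. We bound the greatest common divisor of $x-a$ and $y-b$ for every pair $(x,y)$ of singular moduli. At the ordinary primes, its logarithmic norm is $o([\Q(x,y):\Q])$, with an explicit saving. With all primes included, it is negligible compared with the degree times the height of $(x,y)$. This confirms, one Galois orbit at a time, the expectation of Campagna and Dill that supersingular primes are the only obstruction to a modular Bugeaud--Corvaja--Zannier theorem. For values of Hilbert class polynomials we confirm it outside a sparse set of discriminants.
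\end{abstract}

\maketitle

\section{Introduction}

Bugeaud, Corvaja, and Zannier \cite{BCZ} proved that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b\geq2$. Thus a point of $\mathbb{G}_m^2$ that avoids all proper special subvarieties is not congruent to torsion points modulo large ideals. Extensions and conjectural generalizations for algebraic groups can be found in \cite{CZ,Sil05,Lev,CDW}.

Campagna and Dill \cite{CD} transferred the question to $Y(1)^2$, where singular moduli take the place of roots of unity. Let $K$ be a number field, let $\cO_{K,S}$ be a ring of $S$-integers in $K$, and let $a,b\in\cO_{K,S}$. Write $H_D$ for the Hilbert class polynomial of discriminant $D$, $h(D)$ for its degree, and $\Phi_N$ for the $N$-th modular polynomial. They found the following obstruction.

\begin{thm}[Theorem 1.4 in \cite{CD}]\label{thm:CD}
If $a$ and $b$ are both supersingular modulo some prime of $\cO_{K,S}$, then $\log N(\gcd(H_D(a),H_D(b)))$ is not $o(h(D))$.
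\end{thm}

Call $a$ and $b$ \emph{modularly independent} if neither is a singular modulus and $\Phi_N(a,b)\neq0$ for all $N$. Campagna and Dill suggested that, for such a pair, common supersingular primes are the only obstruction. They asked how large the greatest common divisor can be once these primes are removed. We know of no non-trivial upper bound in the literature.

We prove the expected bound at every special point of $Y(1)^2$. Let $x,y$ be singular moduli of discriminants $D_1,D_2$, and put
\[
\Delta=\max\{|D_1|,|D_2|,16\},\qquad L=K(x,y).
\]
We regard $\gcd(x-a,y-b)$ as an ideal in the integral closure of $\cO_{K,S}$ in $L$. For an ideal $\mathfrak a$, let $\mathfrak a^{\ord}$ be its part supported at the primes where $a$ and $b$ are both ordinary. If $x$ and $y$ have the same CM field, this removes from $\gcd(x-a,y-b)$ exactly the common supersingular primes.

\begin{thm}\label{thm:ord}
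Let $a,b\in\cO_{K,S}$ be modularly independent. For all singular moduli $x,y$,
\[
\log N\bigl(\gcd(x-a,y-b)^{\ord}\bigr)\ll[L:\Q]\,\exp\Bigl(-10^{-4}\frac{\log\Delta}{\log\log\Delta}\Bigr).
\]
\end{thm}

Here and below, implied constants depend only on $K$, $a$, and $b$, unless indicated otherwise. The trivial bound is $[L:\Q]\log\Delta$. In the multiplicative setting a single Galois orbit is easy to handle, because a torsion point of order $n$ lies on a torsion curve of degree $O(\sqrt n)$. This shortcut is not available here. For most pairs of discriminant $D$, every modular curve through the pair has degree at least $|D|^{1/2-o(1)}$, which is about the size of the orbit.

For equal discriminants we obtain a criterion.

\begin{cor}\label{cor:iff}
Let $a,b\in\cO_{K,S}$ be modularly independent. Then
\[
\max_{H_D(x)=H_D(y)=0}\log N(\gcd(x-a,y-b))=o(h(D))\qquad(|D|\to\infty)
\]
if and only if there is no prime of $\cO_{K,S}$ at which $a$ and $b$ are both supersingular.
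\end{cor}

The theorem of \cite{BCZ} can also be read as saying that the greatest common divisor is negligible compared with the two numbers themselves. In that form it holds on $Y(1)^2$ with no primes removed.

\begin{thm}\label{thm:all}
Let $a,b\in\cO_{K,S}$ be modularly independent. For all singular moduli $x,y$,
\[
\log N(\gcd(x-a,y-b))\ll[L:\Q]\,(\log\Delta)^{5/6}\log\log\Delta .
\]
\end{thm}

\begin{cor}\label{cor:div}
Let $a,b$ be modularly independent algebraic integers. There are only finitely many pairs $(x,y)$ of singular moduli with $|D_2|\leq|D_1|$ such that $x-a$ divides $y-b$.
\end{cor}

The common zeros of $H_D(X)$ and $H_D(Y)$ form about $h(D)$ Galois orbits. This is too many to add up the bounds of Theorem \ref{thm:ord}, and we do not settle the question of \cite{CD} about $\gcd(H_D(a),H_D(b))$ for every $D$. A much simpler argument settles it for almost every $D$.

\begin{thm}\label{thm:avg}
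Let $a,b\in\cO_{K,S}$ be modularly independent. For $X\geq3$,
\[
\sum_{|D|\leq X}\log N\bigl(\gcd(H_D(a),H_D(b))^{\ord}\bigr)\ll X(\log X)^2 .
\]
In particular, for each $\varepsilon>0$ the summand is $o(h(D))$ outside a set that contains $O_\varepsilon(X^{1/2+\varepsilon})$ discriminants with $|D|\leq X$.
\end{thm}

We now describe the proof of Theorems \ref{thm:ord} and \ref{thm:all}. Let $n$ be a product of primes that split in both CM fields, and let $k$ be the number of divisors of $n$. Then $(x,y)$ lifts to $Y_0(n)^2$, and this surface has $k$ maps to $Y(1)^2$ that send the lift to Galois conjugates of $(x,y)$. One congruence between $(x,y)$ and $(a,b)$ thus turns into $k$ congruences between the lift and $k$ finite subsets of the surface. These subsets have codimension two, so a modular form of weight $O(\sqrt k)$ can vanish on all of them. The product formula then saves a factor $\sqrt k$, provided that the $k$ congruences occur at different places. At ordinary primes they essentially do. Supersingular primes behave differently because the congruences can pile up there.

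Counting conditions in codimension two is a known source of bounds for greatest common divisors; see for instance \cite{GP}. The non-vanishing of our auxiliary function comes from Edixhoven's approach to the Andr\'e--Oort conjecture \cite{Edi}. We need many small split primes, and these are supplied by the zero-free half-plane for Dirichlet $L$-functions established in the recent preprint \cite{OAI}. That result enters only through Lemmas \ref{lem:split} and \ref{lem:heights}~(4), and it is not used for Theorem \ref{thm:avg}.

Section \ref{sec:prelim} collects preliminaries and Section \ref{sec:lift} sets up the construction. The theorems are proved in Sections \ref{sec:ord}, \ref{sec:all}, and \ref{sec:avg}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\hgt$ for the absolute logarithmic Weil height and $\psi(r)=r\prod_{p\mid r}(1+1/p)$ for the degree of $\Phi_r$ in each variable. Let $v$ be a finite place of a number field $M$, lying above $p$. We view $v$ as a valuation with $v(p)=\log p$, and we put $v^+=\max\{v,0\}$ and $\omega_v=[M_v:\Q_p]/[M:\Q]$. For $\alpha,\beta\in M$, not both zero, and a set $\cP$ of rational primes, define
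\[
\gamma_\cP(\alpha,\beta)=\sum_{v\text{ above }\cP}\omega_v\min\{v^+(\alpha),v^+(\beta)\}.
\]
We omit $\cP$ when it is the set of all primes. This quantity does not depend on $M$ and is invariant under $\mathrm{Gal}(\overline\Q/\Q)$. It is at most $\hgt(\alpha)$ if $\alpha\neq0$.

If $G\in\Z[X,Y]$ vanishes at a pair $(\xi,\xi')$ of algebraic integers, then for all algebraic $u,u'$,
\begin{equation}\label{eq:cong}
\min\{v^+(\xi-u),v^+(\xi'-u')\}\leq v^+(G(u,u')).
\end{equation}
Indeed, if the left-hand side is positive, then $u$ and $u'$ are $v$-integral.

\subsection{Split primes and heights}

\begin{thm}[\cite{OAI}]\label{thm:qrh}
No Dirichlet $L$-function vanishes in the half-plane $\mathrm{Re}\,s>7/8$.
\end{thm}

By the explicit formula \cite[Chapters 19 and 20]{Dav}, every non-principal character $\chi$ modulo $q$ therefore satisfies
\begin{equation}\label{eq:pnt}
\sum_{m\leq z}\Lambda(m)\chi(m)\ll z^{7/8}\log^2(qz)\qquad(z\geq2).
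\end{equation}
Given $D_1$ and $D_2$, we call a prime $\ell$ \emph{split} if $\bigl(\frac{D_1}{\ell}\bigr)=\bigl(\frac{D_2}{\ell}\bigr)=1$.

\begin{lem}\label{lem:split}
If $\Delta$ is large and $z\geq(\log\Delta)^{20}$, then $(z,2z]$ contains at least $z/(10\log z)$ split primes.
\end{lem}

\begin{proof}
The characters $\chi_i=\bigl(\frac{D_i}{\cdot}\bigr)$ are non-principal, and $\chi_1\chi_2$ is either non-principal or non-negative. By \eqref{eq:pnt} and the prime number theorem,
\[
\sum_{z<\ell\leq2z}(1+\chi_1(\ell))(1+\chi_2(\ell))\log\ell\geq(1-o(1))z .
\]
The divisors of $D_1D_2$ contribute $O(\log\Delta)$. Each split prime contributes at most $4\log 2z$, and the other primes contribute nothing.
\end{proof}

\begin{lem}\label{lem:heights}
Let $u,u'$ be algebraic numbers and let $r\geq1$.
\begin{enumerate}
\item $h(D)\gg_\varepsilon|D|^{1/2-\varepsilon}$.
\item If $\Phi_r(u,u')=0$, then $\hgt(u')\ll\hgt(u)+\log2r$.
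\item $\hgt(\Phi_r(u,u'))\ll\psi(r)(\hgt(u)+\hgt(u')+\log2r)$.
\item A singular modulus of discriminant $D$ has height $O(\log|D|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Siegel's theorem together with the class number formula for orders. The stable Faltings height $h_F$ changes by at most $\frac12\log r$ under an isogeny of degree $r$ \cite{Fal}, and $\max\{1,h_F(E)\}\asymp1+\hgt(j(E))$ \cite[Proposition 2.1]{Sil86}. This gives (2). Part (3) follows by factoring $\Phi_r(u,\cdot)$ into linear factors.

By (2), it is enough to prove (4) for fundamental $D$. With $\chi=\bigl(\frac D\cdot\bigr)$, the Chowla--Selberg formula gives $h_F=\frac14\log|D|+\frac12\frac{L'}{L}(1,\chi)+O(1)$; see \cite{Col}. Partial summation in \eqref{eq:pnt} shows that $\frac{L'}{L}(1,\chi)\ll\log|D|$.
\end{proof}

We use Siegel's lemma in the following form.

\begin{lem}\label{lem:siegel}
Consider a $\mathrm{Gal}(\overline\Q/\Q)$-stable set of linear forms in $\nu$ variables. Suppose that it has rank $\rho<\nu$ and that each form has height at most $H$. Then the forms have a common zero $c\in\Z^\nu\setminus\{0\}$ with
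\[
\log\|c\|_\infty\leq\frac{\rho}{\nu-\rho}(H+\log\nu).
\]
\end{lem}

\begin{proof}
The span of the forms is defined over $\Q$. By Hadamard's inequality, its height is at most $\rho(H+\log\nu)$. The claim now follows from the theorem of Bombieri and Vaaler \cite{BV}.
\end{proof}

\subsection{Ordinary reduction of singular moduli}

The next lemma says that conjugate singular moduli stay apart at ordinary primes.

\begin{lem}\label{lem:ordinary}
Let $D$ be a discriminant and let $\cP$ be the set of primes that split in $\Q(\sqrt D)$.
\begin{enumerate}
\item Let $v$ be a valuation of $\overline\Q$ above $p\in\cP$, let $u\in\overline\Q$, and let $T\geq0$. Then
\[
\sum_{H_D(\xi)=0}\min\{v^+(\xi-u),T\}\leq3(T+v(D)).
\]
\item If $H_D(\xi)=0$, $u\in K$, and $R\in K^\ast$, then
\[
\gamma_\cP(\xi-u,R)\leq\frac{3[K:\Q](\hgt(R)+\log|D|)}{h(D)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may assume that $u$ is congruent to a root of $H_D$. By Deuring's theorem \cite[Chapter 13, Theorem 12]{Lan}, $u$ then reduces to the invariant of an ordinary curve $\bar E$. The lifts of $\bar E$ are parametrized by their Serre--Tate parameter $q$, where $v(q-1)>0$ \cite{Kat}. The completed local ring of the $j$-line is the ring of invariants of $\mathrm{Aut}(\bar E)/\{\pm1\}$ in the deformation ring \cite[Section 8.2]{KM}, and this group has order $e\leq3$. By Weierstrass preparation, there are $q_1,\dots,q_e$ such that the invariant $j(q)$ of the lift satisfies
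\[
v(j(q)-u)=\sum_{i=1}^e v(q-q_i).
\]

Each root $\xi$ of $H_D$ that is congruent to $u$ equals $j(q_\xi)$ for some $q_\xi$. The corresponding lift has the endomorphism $(D+\sqrt D)/2$, so $q_\xi^{\sqrt D}=1$, where $\sqrt D\in\Z_p$. Hence the $q_\xi$ are distinct $p^f$-th roots of unity, where $p^f$ exactly divides $\sqrt D$.

Fix $i$, and let $\zeta_0$ be a $p^f$-th root of unity closest to $q_i$. Every other such root $\zeta$ satisfies $v(\zeta-q_i)\leq v(\zeta-\zeta_0)$. Therefore
\[
\sum_\zeta\min\{v(\zeta-q_i),T\}\leq T+\sum_{\zeta\neq\zeta_0}v(\zeta-\zeta_0)=T+v(p^f)\leq T+v(D).
\]
Summing over $i$ proves (1).

Now take $T=v^+(R)$ and sum over $v$. This bounds the sum of $\gamma_\cP(\xi'-u,R)$ over all roots $\xi'$ of $H_D$ by $3(\hgt(R)+\log|D|)$. The conjugates of $\xi$ over $K$ all contribute equally, and there are at least $h(D)/[K:\Q]$ of them. This proves (2).
\end{proof}

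\section{Special points on $Y_0(n)^2$}\label{sec:lift}

The quantities that we have to bound in Theorems \ref{thm:ord} and \ref{thm:all} are at most $[L:\Q]\gamma_\cP(x-a,y-b)$ for a suitable $\cP$. In proving these theorems we may therefore assume that $K$ is Galois over $\Q$, say of degree $\kappa$. By symmetry we assume that $|D_1|\geq|D_2|$. Discarding finitely many pairs, we also assume that $\Delta=|D_1|$ is large in terms of $K$, $a$, and $b$.

Let $n$ be a product of $t\geq1$ distinct split primes, and put
\[
k=2^t,\qquad\psi=\psi(n),\qquad\lambda=\sum_{\ell\mid n}\ell .
\]
For $d\mid n$, consider the functions
\[
j_d(\tau)=j(d\tau),\qquad u_d(\tau)=d^{12}\eta(d\tau)^{24}/\eta(\tau)^{24}
\]
on $Y_0(n)$. They are defined over $\Q$ and are integral over $\Z[j]$ \cite[Chapters 5 and 12]{Lan}. Each $j_d$ is the composite of $j$ with an Atkin--Lehner involution. So it has degree $\psi$ and is unramified outside the fibres above $0$, $1728$, and $\infty$.

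By a \emph{monomial of degree $w$} we mean a product of $w$ of the functions $u_d$ and $u_dj_d$, with repetitions allowed. Note that $u_1=1$. Let $V_w$ be the $\Q$-span of these monomials. We view $V_w\otimes V_w$ as a space of functions on $Y_0(n)^2$.

\begin{lem}\label{lem:V}
There is an absolute constant $C$ with the following property. For every monomial $f$ of degree $w$, every algebraic point $P$ of $Y_0(n)$, and every absolute value $|\cdot|$ extending a standard one on $\Q$,
\[
|f(P)|\leq\max\{1,|j(P)|\}^w\cdot
\begin{cases}(Cn^{12})^w&\text{if $|\cdot|$ is archimedean},\\1&\text{otherwise.}\end{cases}
\]
Moreover, $\psi\cdot(w-\lambda)\leq\dim V_w\leq\psi w+1$.
\end{lem}

\begin{proof}
For the first claim we may take $w=1$. A complex point of $Y_0(n)$ gives lattices $\Lambda\subseteq\Lambda_d\subseteq\frac1d\Lambda$. With $\delta=g_2^3-27g_3^2$, we have
\[
u_d=\delta(\Lambda_d)/\delta(\Lambda),\qquad u_dj_d=1728\,g_2(\Lambda_d)^3/\delta(\Lambda).
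\]
For a lattice whose shortest vector has length $\varrho$, we have $\max\{|g_2|^3,|\delta|\}\asymp\varrho^{-12}$. This gives the archimedean bound. It also shows that the polar divisor of $f$ is at most that of $j$. Hence the $i$-th coefficient of the characteristic polynomial of $f$ over $\Z[j]$ has degree at most $i$ in $j$. This gives the non-archimedean bound.

The elements of $V_w$ have poles bounded by a fixed divisor of degree $\psi w$, so $\dim V_w\leq\psi w+1$. The function field of $X_0(n)$ has degree $\prod_{\ell\mid n}(\ell+1)$ over $\Q(j)$. It is generated by the $j_\ell$, and $j_\ell$ has degree $\ell+1$. So the functions
\[
j^{\,i}\prod_{\ell\mid n}u_\ell^{\ell}j_\ell^{\,i_\ell}\qquad(0\leq i\leq w-\lambda,\ 0\leq i_\ell\leq\ell)
\]
are linearly independent, and they belong to $V_w$.
\end{proof}

\begin{lem}\label{lem:heegner}
There are $P,Q\in Y_0(n)(\overline\Q)$ and automorphisms $\sigma_d$ of $\overline\Q$ for $d\mid n$, with $\sigma_1=\mathrm{id}$, such that $j_d(P)=\sigma_d(x)$ and $j_d(Q)=\sigma_d(y)$.
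\end{lem}

\begin{proof}
Let $M=\Q(\sqrt{D_1},\sqrt{D_2})$. For each prime $\ell\mid n$, choose a prime of $M$ above $\ell$. It has degree one. Let $\mathfrak D_d$ be the product of the chosen primes that divide $d$. Let $E_1,E_2$ be elliptic curves with invariants $x,y$ and endomorphism rings $\cO_1,\cO_2\subseteq M$.

The ideal $\mathfrak D_d\cap\cO_i$ is invertible of norm $d$, so its kernel $C_{i,d}\subseteq E_i$ is cyclic of order $d$. Put $P=(E_1,C_{1,n})$ and $Q=(E_2,C_{2,n})$. The extension $M(x,y)/M$ is abelian and unramified above $n$. By the main theorem of complex multiplication \cite[Chapter 10]{Lan}, the Artin symbol of $\mathfrak D_d$ sends $j(E_i)$ to $j(E_i/C_{i,d})$ for $i=1,2$. Let $\sigma_d$ be an extension of it to $\overline\Q$.
\end{proof}

We write $x_d,y_d,a_d,b_d$ for the images of $x,y,a,b$ under $\sigma_d$, and we put
\[
\mu_d(v)=\min\{v^+(x_d-a_d),v^+(y_d-b_d)\}.
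\]
For distinct divisors $d,d'$ of $n$, let $r=dd'/\gcd(d,d')^2$. This is a divisor of $n$ greater than $1$. If all prime factors of $n$ exceed $\log\Delta$, then
\begin{equation}\label{eq:pairs}
\Phi_r(x_d,x_{d'})=0\qquad\text{and}\qquad\Phi_r(a_d,a_{d'})\neq0 .
\end{equation}
The first assertion holds because $\Phi_r(j_d,j_{d'})=0$. For the second, all cyclic isogenies between two given curves without complex multiplication have the same degree. So only finitely many $\Phi_r$ vanish at a pair of conjugates of $a$, whereas $r>\log\Delta$ is large.

The following zero estimate is Edixhoven's argument with the degrees made explicit.

\begin{prop}\label{prop:zero}
Let $B$ be an integer with $(\log\Delta)^{20}\leq B\leq\Delta^{1/20}$. Suppose that a non-zero $G\in\Q[X,Y]$ of degree at most $B$ in each variable vanishes at $(x,y)$. Then $h(D_2)\leq B$, or $\Phi_N(x,y)=0$ for some $N\leq B$.
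\end{prop}

\begin{proof}
We may assume that $G$ is irreducible over $\Q$. It does not lie in $\Q[X]$, since $h(D_1)>B$. If it lies in $\Q[Y]$, then $h(D_2)\leq B$. Otherwise, the curve $\mathcal C$ defined by $G$ has at most $B$ geometric components, and none of them is horizontal or vertical.

For squarefree $m$, let $\mathcal T_m$ be the correspondence on $Y(1)^2$ given by $\Phi_m$ in both coordinates. By Lemma \ref{lem:split}, there are distinct split primes $\ell_1,\dots,\ell_B$ in $(B^2,2B^2]$. Let $\ell$ be one of them. The curve $\mathcal T_\ell\mathcal C$ is defined over $\Q$ and has degree at most $(\ell+1)^2B$ in each variable. It contains $(x,y)$, by Lemma \ref{lem:heegner} with $\ell$ in place of $n$. So it meets $\mathcal C$ in at least $h(D_1)$ points. On the other hand,
\[
2(\ell+1)^2B^2\leq18\Delta^{3/10}<h(D_1).
\]
By B\'ezout's theorem the two curves have a common component. Since $G$ is irreducible over $\Q$, it follows that $\mathcal C\subseteq\mathcal T_\ell\mathcal C$.

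We can therefore choose geometric components $\mathcal C_0,\dots,\mathcal C_B$ of $\mathcal C$ with $\mathcal C_{i-1}\subseteq\mathcal T_{\ell_i}\mathcal C_i$. Two of them coincide. Hence some component $\mathcal C'$ satisfies $\mathcal C'\subseteq\mathcal T_m\mathcal C'$, where $m>1$ is a product of distinct $\ell_i$.

We now apply \cite[Theorem 6.1]{Edi}: an irreducible complex curve $\mathcal C'$ whose projections have degrees $d_1,d_2>0$ is a modular curve if $\mathcal C'\subseteq\mathcal T_m\mathcal C'$ for a squarefree $m>1$ all of whose prime factors exceed $\max\{13,d_1,d_2\}$. Thus $G$ is a constant multiple of some $\Phi_N$, and $N\leq\psi(N)\leq B$.
\end{proof}

Both main theorems rest on the next inequality.

\begin{prop}\label{prop:main}
Let $w,m\geq1$, and suppose that $B=w\psi^2$ satisfies $(\log\Delta)^{20}\leq B\leq\Delta^{1/20}$. Let $F=\sum c_{f,f'}\,f\otimes f'$ be non-zero, where $f,f'$ run over monomials of degree $w$ and the $c_{f,f'}$ are integers with $\log\sum|c_{f,f'}|\leq H$. Suppose that
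\begin{equation}\label{eq:divis}
v(F(P,Q))\geq m\mu_d(v)\qquad\text{for all $d\mid n$ and all finite places $v$.}
\end{equation}
Then one of the following holds:
\begin{enumerate}
\item $h(D_2)\leq B$;
\item $\Phi_N(x,y)=0$ for some $N\leq B$;
\item for every set $\cP$ of primes,
\[
\gamma_\cP(x-a,y-b)\ll\frac{H+w\log\Delta}{km}+k\max_{d\neq d'}\gamma_\cP(x_d-a_d,x_{d'}-a_{d'}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The norm of $F$ under $(j,j):Y_0(n)^2\to Y(1)^2$ is a non-zero element of $\Q[X,Y]$. By Lemma \ref{lem:V}, it has degree at most $w\psi^2$ in each variable. If $F(P,Q)=0$, this norm vanishes at $(x,y)$, and Proposition \ref{prop:zero} gives (1) or (2).

Suppose now that $F(P,Q)\neq0$. By Lemmas \ref{lem:V} and \ref{lem:heights}~(4), this number is an algebraic integer of height $O(H+w\log\Delta)$. At every finite place,
\[
\sum_{d\mid n}\mu_d(v)\leq\max_{d\mid n}\mu_d(v)+\sum_{d<d'}\min\{\mu_d(v),\mu_{d'}(v)\}.
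\]
Multiply by $\omega_v$ and sum over the places above $\cP$. By Galois invariance, the left-hand side becomes $k\gamma_\cP(x-a,y-b)$. By \eqref{eq:divis}, the maximum contributes at most $\hgt(F(P,Q))/m$. The pair $d,d'$ contributes at most $\gamma_\cP(x_d-a_d,x_{d'}-a_{d'})$. Dividing by $k$ gives (3).
\end{proof}

\section{G.C.D.'s at ordinary primes}\label{sec:ord}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
Let $\cP$ be the set of primes that split in $\Q(\sqrt{D_1})$. By Deuring's theorem, every prime factor of $\gcd(x-a,y-b)^{\ord}$ lies above $\cP$. So it is enough to bound $\gamma_\cP(x-a,y-b)$. Put
\[
z=(\log\Delta)^{20},\qquad t=\Bigl\lfloor\frac{\log\Delta}{100\log2z}\Bigr\rfloor,\qquad k=2^t,\qquad w=\bigl\lceil\sqrt{8\kappa k}\,\bigr\rceil .
\]
By Lemma \ref{lem:split}, we can take for $n$ a product of $t$ distinct split primes in $(z,2z]$. As $\Delta$ is large, we have
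\[
n\leq\Delta^{1/100},\qquad\psi\leq2n,\qquad2\lambda\leq w\leq n .
\]
So $B=w\psi^2$ lies in the range required by Proposition \ref{prop:main}.

\textbf{Step 1: the auxiliary function.} Let $Z$ be the set of points $(P',Q')$ of $Y_0(n)^2$ such that $(j_d(P'),j_d(Q'))$ is a conjugate of $(a,b)$ for some $d\mid n$. This set is Galois-stable and has at most $\kappa k\psi^2$ elements. By Lemma \ref{lem:V},
\[
\dim(V_w\otimes V_w)\geq\psi^2w^2/4\geq2\kappa k\psi^2 .
\]
Choose a basis of $V_w$ consisting of monomials. For $(P',Q')\in Z$, the numbers $j(P')$ and $j(Q')$ have height $O(\log n)$ by Lemma \ref{lem:heights}~(2). By Lemma \ref{lem:V}, evaluation at $(P',Q')$ is thus a linear form of height $O(w\log n)$ on $V_w\otimes V_w$. Lemma \ref{lem:siegel} gives a non-zero $F$ with integer coefficients that vanishes on $Z$ and has $H\ll w\log n$.

\textbf{Step 2: divisibility.} We claim that \eqref{eq:divis} holds with $m=1$. Let $A$ be the integral closure of $\Z[j]$ in the function field of $X_0(n)$ over $\Q$. Then $F\in A\otimes_\Z A$. Since $j$ and $j_d$ are integral over each other, $A$ is also the integral closure of $\Z[j_d]$. It is normal of dimension two, hence Cohen--Macaulay, and therefore finite and flat over the regular ring $\Z[j_d]$.

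Let $\cO\subseteq\overline\Q$ be the valuation ring of an extension of $v$. We may assume that $\mu_d(v)>0$, so that $a_d,b_d\in\cO$. In $A\otimes A\otimes\cO$, consider the ideal
\[
I=(j_d\otimes1-a_d,\ 1\otimes j_d-b_d).
\]
The quotient by $I$ is flat over $\cO$, so it embeds into its generic fibre. That fibre is reduced, because $a_d,b_d\notin\{0,1728\}$, and its points belong to $Z$. Hence $F\in I$.

Since $x$ and $y$ are algebraic integers, evaluation at $(P,Q)$ maps $A\otimes A\otimes\cO$ to $\cO$. So $F(P,Q)$ lies in the ideal $(x_d-a_d,y_d-b_d)$ of $\cO$, as claimed.

\textbf{Step 3: conclusion.} Let $\xi$ be a conjugate of $x$, let $u\in K$, and let $R\in K^\ast$ satisfy $\hgt(R)\ll B^2$. Since $B^2\leq\Delta^{1/10}$, Lemmas \ref{lem:ordinary}~(2) and \ref{lem:heights}~(1) give
\begin{equation}\label{eq:small}
\gamma_\cP(\xi-u,R)\ll\Delta^{-1/3}.
\end{equation}

We apply Proposition \ref{prop:main}. In case (1) put $R=H_{D_2}(b)$, and in case (2) put $R=\Phi_N(a,b)$. Then $R\neq0$ by modular independence, and $\hgt(R)\ll B^2$ by Lemma \ref{lem:heights}. By \eqref{eq:cong} and \eqref{eq:small},
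\[
\gamma_\cP(x-a,y-b)\leq\gamma_\cP(x-a,R)\ll\Delta^{-1/3}.
\]

In case (3), we argue in the same way with the number $R=\Phi_r(a_d,a_{d'})$ from \eqref{eq:pairs}. This gives $\gamma_\cP(x_d-a_d,x_{d'}-a_{d'})\ll\Delta^{-1/3}$, and hence
\[
\gamma_\cP(x-a,y-b)\ll k^{-1/2}\log\Delta+k\Delta^{-1/3}.
\]
Finally, $\log k\sim\frac{\log2}{2000}\cdot\frac{\log\Delta}{\log\log\Delta}$ and $\frac{\log2}{4000}>10^{-4}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If $x$ and $y$ both have discriminant $D$, then $[L:\Q]\asymp h(D)$. At any prime, $x$ and $y$ are both ordinary or both supersingular. So if $a$ and $b$ have no common supersingular prime, then $\gcd(x-a,y-b)$ equals its ordinary part, and Theorem \ref{thm:ord} applies.

Conversely, let $\mathfrak p$ be a common supersingular prime, lying above $p$. We use Michel's theorem \cite[Theorem 3]{Mic} as in the proof of Theorem \ref{thm:CD} in \cite{CD}. Let $D$ be a large fundamental discriminant for which $p$ is inert, and let $K_D$ be the compositum of $K$ with the Hilbert class field of $\Q(\sqrt D)$. Modulo each prime of $K_D$ above $\mathfrak p$, at least $h(D)/p$ roots of $H_D$ are congruent to $a$, and at least $h(D)/p$ are congruent to $b$.

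The extension $K_D/K$ is unramified above $\mathfrak p$. So the average of $[L:K]^{-1}\log N(\gcd(x-a,y-b))$ over the $h(D)^2$ pairs $(x,y)$ is at least $p^{-2}\log p$. In particular, the maximum in the statement is $\gg h(D)$ for these $D$.
\end{proof}

\section{G.C.D.'s at all primes}\label{sec:all}

Lemma \ref{lem:ordinary} fails at supersingular primes. We replace it by the following weaker bound, which is valid at all primes. We keep the assumptions of Section \ref{sec:lift}.

\begin{lem}\label{lem:curve}
Let $r\leq\Delta^{1/20}$, let $\xi$ be a conjugate of $x$, and let $\xi'$ satisfy $\Phi_r(\xi,\xi')=0$. Let each of $u,u'$ be a conjugate of $a$ or of $b$, and suppose that $R=\Phi_r(u,u')\neq0$. Then
\[
\gamma(\xi-u,\xi'-u')\ll\sqrt{\log\Delta\cdot\log2r}.
\]
\end{lem}

\begin{proof}
Let $\cO$ be the ring of elements of $K$ that are integral at every finite place where both $u$ and $u'$ are. Put
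\[
\mathfrak m=(X-u,Y-u')\subseteq\cO[X,Y],\qquad m=\Bigl\lceil\psi(r)\sqrt{\log\Delta/\log2r}\,\Bigr\rceil .
\]
Filter the ring $\cO[X,Y]/((\Phi_r)+\mathfrak m^m)$ by the powers of $\mathfrak m$. The $i$-th graded piece is a quotient of $(\cO/R\cO)^{i+1}$. By Lemma \ref{lem:heights}~(3), the ring is therefore finite, and the logarithm of its order is $O(m^2\psi(r)\log2r)$.

By the pigeonhole principle, $(\Phi_r)+\mathfrak m^m$ contains a non-zero $G\in\Z[X,Y]$ of degree less than $\psi(r)$ in each variable with
\[
\log\|G\|_\infty\ll m^2\log(2r)/\psi(r).
\]
As $\Phi_r$ is irreducible, $G$ and $\Phi_r$ have at most $2\psi(r)^2<h(D_1)$ common zeros. The point $(\xi,\xi')$ has at least $h(D_1)$ conjugates, so $G(\xi,\xi')\neq0$.

At each finite place we have $v(G(\xi,\xi'))\geq m\min\{v^+(\xi-u),v^+(\xi'-u')\}$. By Lemma \ref{lem:heights},
\[
m\,\gamma(\xi-u,\xi'-u')\leq\hgt(G(\xi,\xi'))\ll\psi(r)\log\Delta+m^2\log(2r)/\psi(r).
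\]
Dividing by $m$ proves the lemma.
\end{proof}

This bound forces us to take $k$ much smaller than before, so that $\sqrt k$ no longer exceeds $\lambda$. We make up for this by imposing multiplicities.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix a non-zero $\alpha\in\Z[T]$ that vanishes at $a$ and $b$, and let $e$ be its degree. Put $z=(\log\Delta)^{20}$, and choose $t$ such that $k=2^t\asymp(\log\Delta)^{1/3}$. Let $n$ be a product of $t$ distinct split primes in $(z,2z]$, and put
\[
m=\lambda,\qquad s=\lceil9\sqrt k\,\rceil,\qquad w=sem,\qquad V=V_w .
\]
Then $B=w\psi^2$ satisfies $B\geq z$ and $\log B\ll(\log\log\Delta)^2$. So it lies in the range required by Proposition \ref{prop:main}.

For $d\mid n$, the function $g_d=(u_d^e\alpha(j_d))^m$ is an integral combination of monomials of degree $em$. The absolute values of its coefficients have sum $\exp(O(m))$. Put
\[
U_d=g_dV_{w-em}\subseteq V,\qquad W_d=U_d\otimes V+V\otimes U_d .
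\]
By Lemma \ref{lem:V}, we have $\dim V\geq\psi w/2$, and the codimension of $U_d$ in $V$ is at most
\[
\psi\cdot(em+\lambda)+1\leq3\psi em\leq\tfrac6s\dim V .
\]
So $W_d$ has codimension at most $36s^{-2}(\dim V)^2$ in $V\otimes V$. It follows that
\begin{equation}\label{eq:dim}
\dim\bigcap_{d\mid n}W_d\geq\tfrac12(\dim V)^2 .
\end{equation}

Choose a basis of each $W_d$ among the functions $g_df\otimes f'$ and $f'\otimes g_df$, where $f$ and $f'$ are monomials of degrees $w-em$ and $w$. We look for elements $F_d\in W_d$ that are all equal. Their coordinates give at most $k(\dim V)^2$ unknowns.

The identities $F_d=F_1$ hold if and only if they hold at all points $(P',Q')$ for which $j(P')$ and $j(Q')$ are roots of unity, since these points are Zariski dense. By Lemma \ref{lem:V}, this is a Galois-stable system of linear equations of height $O(w\log n)$. By \eqref{eq:dim}, the factor $\rho/(\nu-\rho)$ in Lemma \ref{lem:siegel} is at most $2k$. We obtain a non-zero $F$ with $H\ll kw\log n$ that has integer coordinates in the chosen basis of every $W_d$.

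Monomials take algebraic integer values at $P$ and $Q$. So for each $d$, the number $F(P,Q)$ lies in the ideal generated by $\alpha(x_d)^m$ and $\alpha(y_d)^m$. If $\mu_d(v)>0$, then $a_d$ and $b_d$ are $v$-integral roots of $\alpha$. Hence $v(\alpha(x_d))$ and $v(\alpha(y_d))$ are both at least $\mu_d(v)$. This proves \eqref{eq:divis}.

We apply Proposition \ref{prop:main}. In case (1), Lemma \ref{lem:heights} gives
\[
\gamma(x-a,y-b)\leq\hgt(y-b)\ll\log|D_2|\ll\log B\ll(\log\log\Delta)^2 .
\]
In case (2), Lemma \ref{lem:curve} gives $\gamma(x-a,y-b)\ll(\log\Delta)^{1/2}\log\log\Delta$. In case (3), we combine \eqref{eq:pairs} with Lemma \ref{lem:curve}. Since $w/m\ll\sqrt k$, we get
\[
\gamma(x-a,y-b)\ll\frac{k\log n+\log\Delta}{\sqrt k}+k\sqrt{\log\Delta\cdot\log n}\ll(\log\Delta)^{5/6}\log\log\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:div}]
Take $K=\Q(a,b)$. If $x-a$ divides $y-b$, then the product formula gives
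\[
\gamma(x-a,y-b)=\hgt(x-a)-\frac1{[L:\Q]}\sum_{\iota:L\to\mathbb C}\log^+\frac1{|\iota(x-a)|}.
\]
We estimate the right-hand side following Habegger. He shows in \cite{Hab} that, for large $|D_1|$, one has $\hgt(x)\gg\log|D_1|$ and each summand is $O(\log|D_1|)$.

Singular moduli are equidistributed \cite{Duk,CU}. So the limit superior, as $|D_1|\to\infty$, of the proportion of $\iota$ with $|\iota(x-a)|<\varepsilon$ tends to $0$ with $\varepsilon$. The average over $\iota$ is therefore $o(\log|D_1|)$, and $\gamma(x-a,y-b)\gg\log|D_1|$. Since $|D_2|\leq|D_1|$, this contradicts Theorem \ref{thm:all} when $|D_1|$ is large.
\end{proof}

\section{G.C.D.'s and Hilbert class polynomials on average}\label{sec:avg}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Put $\Pi=\prod_{N\leq\sqrt X}\Phi_N(a,b)$. This is a non-zero element of $\cO_{K,S}$, and $\hgt(\Pi)\ll X\log X$ by Lemma \ref{lem:heights}~(3).

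Fix a prime $\mathfrak p$ of $\cO_{K,S}$ at which $a$ and $b$ are ordinary. Let $p$ be its residue characteristic, and let $v$ be a valuation of $\overline\Q$ above it. Suppose that $\mathfrak p$ divides both $H_D(a)$ and $H_D(b)$, where $|D|\leq X$. By Deuring's theorem, $p$ splits in $\Q(\sqrt D)$, and $D$ is an even power of $p$ times the discriminant of the endomorphism ring attached to $a\bmod\mathfrak p$. So only $O(\log X)$ discriminants can occur for a given $\mathfrak p$.

For such a $D$, let $x$ and $y$ be roots of $H_D$ that are $v$-adically closest to $a$ and $b$ respectively. Put $T=\min\{v(x-a),v(y-b)\}$. Every ideal class of the order of discriminant $D$ contains a primitive invertible ideal of norm at most $\sqrt{|D|/3}$. Hence $\Phi_N(x,y)=0$ for some $N\leq\sqrt X$, and $T\leq v(\Pi)$ by \eqref{eq:cong}. We apply Lemma \ref{lem:ordinary}~(1) to whichever of $a,b$ attains the minimum $T$. This gives
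\[
\min\{v(H_D(a)),v(H_D(b))\}\leq3(v(\Pi)+v(D)).
\]
Summing over $\mathfrak p$ and $D$, we find that the sum in the theorem is
\[
\ll\hgt(\Pi)\log X+\sum_{|D|\leq X}\log|D|\ll X(\log X)^2 .
\]

Splitting into dyadic ranges, we see that the summand exceeds $|D|^{(1-\varepsilon)/2}$ for only $O_\varepsilon(X^{1/2+\varepsilon})$ discriminants with $|D|\leq X$. For the remaining discriminants it is $o(h(D))$, by Lemma \ref{lem:heights}~(1).
\end{proof}

\end{document}
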